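\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sR}{\mathscr{R}}
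\newcommand{\qp}{\varpi}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{Congruence subgroups and the topology of split Kac-Moody groups over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert constructed a Hausdorff group topology on every minimal split Kac-Moody group over a valued field, compared it with the topology defined by the masure, and showed that its compact sets have empty interior when the Weyl group is infinite. We give a short proof of his theorem, based on one computation in $\SL_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: smooth representations}

A reductive group over a non-Archimedean local field has a natural topology. This topology defines the smooth representations and relates them to modules over Hecke algebras. For a split Kac-Moody group $G$ over such a field, the Iwahori-Hecke algebra was constructed in \cite{BKP} (affine case) and \cite{BPGR} (general case). To speak of smooth representations of $G$, one also needs a group topology in which the Iwahori subgroup is open. H\'ebert \cite{He} observed that the principal congruence subgroups do not define a group topology when the Weyl group is infinite, and he found smaller subgroups which do. The purpose of this paper is to simplify the proof of his main theorem.

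\subsection{The two topologies and the main theorem}

Let $\cK$ be a field with a valuation $\omega:\cK\to\R\cup\{+\infty\}$ such that $\omega(\cK^*)\supset\Z$. The valuation need not be discrete or complete. Let $\cO$ be the valuation ring, and fix $\qp\in\cO$ with $\omega(\qp)=1$. Let $G=\fG(\cK)$ be a split Kac-Moody group in the sense of Tits \cite{Ti}, with torus $T=\fT(\cK)$, unipotent subgroups $U^\pm$, set of real roots $\Phi$ and Weyl group $W^v$. Let $X$ and $Y$ be the lattices of characters and cocharacters of $\fT$. We denote by $\Gamma=\fG^{\min}(\cO)\subset G$ the group of integral points defined by Marquis \cite{Ma}, and by $\cZ_\cO$ the set of elements of $\fT(\cO)$ which are central in $G$.

The group $G$ acts on its masure $\I$ \cite{GR,Ro}, whose standard apartment is $\A=Y\otimes\R$. We write $G_F$ for the pointwise fixator of $F\subset\I$. The groups $G_F$ with $F$ finite are permuted by conjugation, so they form a basis of neighbourhoods of $1$ for a group topology $\sT_\Fix$.

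The second topology is defined as follows. For $m\in\N^*$, let
\[
T_m=\{t\in T\mid \omega(\chi(t)-1)\geq m\text{ for all }\chi\in X\}
\]
be the kernel of reduction modulo $\qp^m$ in $\fT(\cO)$. Call a point of $\A$ \textbf{regular} if it is $W^v$-conjugate to a point of the open fundamental chamber $C^v_f$. For $\lambda\in Y$ regular, put $N(\lambda)=\min_{\alpha\in\Phi}|\alpha(\lambda)|$ and
\[
\cV_\lambda=(U^+\cap G_{[-\lambda,\lambda]}).(U^-\cap G_{[-\lambda,\lambda]}).T_{2N(\lambda)}.
\]
A set $E\subset G$ is open for $\sT$ if, for each $g\in E$, it contains $g\cV_{n\lambda}$ for some $n\in\N^*$.

\begin{Theorem}[H\'ebert; see Proposition~\ref{p_V}, Theorem~\ref{t_topology} and Propositions~\ref{p_comparison} and~\ref{p_compact}]\label{t_main}
Let $\lambda\in Y$ be regular.
\begin{enumerate}
\item Each $\cV_{n\lambda}$, $n\in\N^*$, is a subgroup of $\fG^{\min}(\cO)$.
\item The topology $\sT$ is a Hausdorff group topology on $G$, and it does not depend on $\lambda$.
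\item It is finer than $\sT_\Fix$. When $\cK$ is Henselian, the two topologies coincide if and only if $\cZ_\cO=\{1\}$.
\item If $W^v$ is infinite, no compact subset of $(G,\sT)$ has an interior point.
\end{enumerate}
\end{Theorem}

The definition of $\cV_\lambda$ is the one of \cite[\S4.1]{He}. The hypothesis in (4) is the one made in \cite[\S5.3]{He}; the group $\SL_2(\mathbb{Q}_p)$ shows that it cannot be dropped.

\subsection{Earlier work and outline of the proof}

The only earlier proof we know is that of \cite{He}. It uses Kac-Moody groups over the rings $\cO/\qp^n\cO$ and the completions of $G$ attached to all the $W^v$-conjugates of the set of positive roots. The continuity of conjugation is obtained there by treating each factor of $\cV_\lambda$ in turn, using enclosures of segments and estimates from \cite[\S3]{BPHR}. Part (3) uses these estimates again, together with Greenberg's approximation theorem \cite{Gr}.

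We need none of these tools. Let $\Gamma_n$ be the set of products $u_+tu_-\in U^+TU^-$ whose three factors are congruent to $1$ modulo $\qp^n$. The proof has three steps.
\begin{itemize}
\item Isolating a simple root $\alpha_i$ writes $\Gamma_n$ as a product of three sets, each normalized by the corresponding copy of $\SL_2(\cO)$. So $\Gamma_n$ is stable under conjugation by $\Gamma$, and this forces it to be a group.
\item Inside $U^+TU^-$, intersections are computed factor by factor. This exhibits $\cV_\lambda$ as the intersection of two groups.
\item For a suitable cocharacter $\mu$ \emph{on the wall of $\alpha_i$}, the intersections of the two conjugates of $\Gamma_n$ by $\mu(\qp^{\pm n})$ form a basis of neighbourhoods of $1$. Each of them is normalized by the same $\SL_2(\cO)$, which gives the continuity of conjugation.
\end{itemize}

Several ideas are borrowed. Isolating a simple root is a device of Bruhat and Tits \cite{BT}, adapted to Kac-Moody groups in \cite[Proposition 3.4]{GR} and used in \cite{He}. From \cite{He} we also take the idea of translating $[-\lambda,\lambda]$ so that it ends at $0$, and the way in which $\sT_\Fix$ is tested on the torus and related to roots of unity. Part (4) is proved by showing that an index is infinite, as in \cite{AH,He}.

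\medskip

Section~\ref{s_background} lists the facts on $G$ and $\I$ that we use. In Section~\ref{s_congruence} we show that $\Gamma_n$ and $\cV_\lambda$ are groups. Section~\ref{s_topology} proves that $\sT$ is a group topology, and Section~\ref{s_properties} proves parts (3) and (4).

\section{Background on Kac-Moody groups and masures}\label{s_background}

This section fixes the notation and states the results we quote, labelled (G1)--(G3) and (M1)--(M3). They all belong to the construction of $G$, of its completions and of $\I$; see \cite{He2} for a detailed exposition of that construction.

\subsection{Roots}

Let $(\alpha_i)_{i\in I}$ be the simple roots and $Q$ the free $\Z$-module on them. Elements of $Q$ are evaluated on $\A$ and on $T$ through the natural map $Q\to X$. Let $\Delta=\Delta_+\sqcup\Delta_-\subset Q$ be the set of all roots, real or imaginary. As in \cite{He}, we do not require the simple roots or coroots to be free in $X$ or $Y$. We only assume that $C^v_f\neq\emptyset$, since otherwise there is no regular element. The simple reflection $r_i$ permutes $\Delta_+\setminus\{\alpha_i\}$, only the identity of $W^v$ fixes a regular point, and $\Phi$ is infinite when $W^v$ is.

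We regard a point $y\in\A$ as the function $\beta\mapsto\beta(y)$ on $\Delta$, and we write $|y|$ for $\beta\mapsto|\beta(y)|$. A real number is regarded as a constant function. Let $h(\beta)\geq1$ be the absolute value of the height of $\beta\in\Delta$, so that $h$ is the restriction of the $\ell^1$-norm of $Q$. We say that $f:\Delta\to\R$ is \textbf{comparable to $h$} if $ch\leq f\leq Ch$ for some $c,C>0$.

Every $y\in\A$ satisfies $|y|\leq Ch$ for some $C$. If $\lambda\in Y\cap C^v_f$, then $|\lambda|\geq h$. An element of $W^v$ acts on $Q$ by a linear automorphism, so it changes $h$ by a bounded factor. Hence $|\lambda|$ is comparable to $h$ for every regular $\lambda\in Y$.

\subsection{The group and its unipotent subgroups}

For $\alpha\in\Phi$, let $x_\alpha:\cK\to U_\alpha$ be the parametrization of the root group. We choose signs so that the morphism $\varphi_i:\SL_2(\cK)\to G$ attached to $i\in I$ sends $\begin{psmallmatrix}1&a\\0&1\end{psmallmatrix}$, $\begin{psmallmatrix}1&0\\a&1\end{psmallmatrix}$ and $\begin{psmallmatrix}a&0\\0&a^{-1}\end{psmallmatrix}$ to $x_{\alpha_i}(a)$, $x_{-\alpha_i}(a)$ and $\alpha_i^\vee(a)$. Put $\tilde r_i=\varphi_i\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$ and $N=\langle T,\tilde r_i\mid i\in I\rangle$.

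By definition, $\Gamma$ is generated by $\fT(\cO)$ and the $\varphi_i(\SL_2(\cO))$. As $\cO$ is local, it is generated by $\fT(\cO)$ and the $x_{\pm\alpha_i}(\cO)$. Conjugating by the $\tilde r_i$, we see that it contains $x_\alpha(\cO)$ for all $\alpha\in\Phi$. Conjugating by powers of $\alpha_i^\vee(\qp)$, we see that $T$ and the $x_{\pm\alpha_i}(\cO)$ generate $G$.

\begin{itemize}
\item[(G1)] The product map $U^+\times T\times U^-\to G$ is injective \cite[Chapter 1]{Re}.

\item[(G2)] The group $G$ embeds in its positive and negative Mathieu completions. There, $U^\pm=G\cap\fU^\pm(\cK)$ for an affine group scheme $\fU^\pm$ over $\Z$. Fix an order on $\Delta_\pm$ along which $h$ is nondecreasing. For any ring $\sR$, each $u\in\fU^\pm(\sR)$ is uniquely an ordered product
\[
u=\prod_{\beta\in\Delta_\pm}X_\beta(u_\beta),\qquad u_\beta\in\mathfrak g_{\beta,\Z}\otimes\sR,
\]
where $\mathfrak g_{\beta,\Z}$ is the integral root space. The \textbf{coordinates} $u_\beta$ are functorial in $\sR$, and $(tut^{-1})_\beta=\beta(t)u_\beta$ for $t\in\fT(\sR)$. We have $X_\beta(0)=1$, and $X_\beta=x_\beta$ when $\beta$ is real, for a suitable identification $\mathfrak g_{\beta,\Z}=\Z$. See \cite[\S3]{Ro} and \cite[Theorem 8.51]{Ma}.

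\item[(G3)] For $i\in I$, there is a decomposition of group schemes $\fU^\pm=\fR_i^\pm\rtimes\fU_{\pm\alpha_i}$, where $\fR_i^\pm$ corresponds to the roots of $\Delta_\pm\setminus\{\pm\alpha_i\}$. Conjugation by $\fT$, and by $\SL_2$ through $\varphi_i$, preserves $\fR_i^\pm$, and these actions are defined over $\Z$. This is the Levi decomposition of the minimal parabolic group schemes; see \cite[\S3]{Ro} and \cite[Definition 8.65]{Ma}.
\end{itemize}

Put $R_i^\pm=G\cap\fR_i^\pm(\cK)$. This group is normalized by $T$ and $\varphi_i(\SL_2(\cK))$, and $U^\pm=R_i^\pm\rtimes U_{\pm\alpha_i}$.

Let $\omega(u_\beta)$ be the least valuation of the entries of $u_\beta$ in a basis of $\mathfrak g_{\beta,\Z}$. For $f:\Delta\to\R$ and $m\in\N^*$, we define the sets
\[
U^\pm(f)=\{u\in U^\pm\mid\omega(u_\beta)\geq f(\beta)\text{ for all }\beta\in\Delta_\pm\},\qquad V(f,m)=U^+(f).T_m.U^-(f).
\]
They decrease when $f$ and $m$ increase. For $n\in\N$, (G2) gives
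\begin{equation}\label{e_kernel}
U^\pm(n)=G\cap\ker\bigl(\fU^\pm(\cO)\to\fU^\pm(\cO/\qp^n\cO)\bigr),
\end{equation}
so $U^\pm(n)$ is a group. For $t\in T$, define $\nu(t)\in\A$ by $\chi(\nu(t))=-\omega(\chi(t))$ for $\chi\in X$. Thus $\nu(y(\qp))=-y$ for $y\in Y$. By (G2),
\begin{equation}\label{e_torus}
t\,U^\pm(f)\,t^{-1}=U^\pm(f-\nu(t)).
\end{equation}
In particular, $\fT(\cO)$ normalizes every $U^\pm(f)$.

\subsection{The masure}

We have $\I=G.\A$. The group $N$ acts on $\A$ by affine maps: $t\in T$ acts as the translation by $\nu(t)$, and $\tilde r_i$ acts as $r_i$. Since $N/T=W^v$, an element of $N$ which fixes two points with regular difference lies in $\fT(\cO)$.

\begin{itemize}
\item[(M1)] For $y\in\A$, we have $G_y\cap U^\pm=U^\pm(-y)$ and $G_y=(N\cap G_y).U^+(-y).U^-(-y)$ \cite[4.14 and 5.7]{Ro}.

\item[(M2)] Each orbit of $U^+$ or $U^-$ in $\I$ meets $\A$ in a single point; this defines the retractions centred at $\pm\infty$ (\cite[\S4]{GR}, \cite[\S5]{Ro}). Consequently, if $u\in U^\pm$, $n\in N$, and $un$ or $nu$ fixes a point of $\A$, then $u$ and $n$ both fix that point.

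\item[(M3)] Let $J\subset\Gamma$ be the group generated by the $x_\alpha(a)$ and $x_{-\alpha}(b)$, with $\alpha\in\Phi$ positive, $\omega(a)\geq0$ and $\omega(b)>0$. Then $G=U^-NJ$ (Iwasawa decomposition) and $J=(J\cap T)(J\cap U^-)(J\cap U^+)$. This is \cite[4.6 and 4.7]{Ro} for the fundamental alcove; see also \cite[Propositions 3.4 and 3.6]{GR}.
\end{itemize}

By (M1), we have $U^\pm\cap G_{[-\lambda,\lambda]}=U^\pm\cap G_{\{-\lambda,\lambda\}}=U^\pm(|\lambda|)$. Therefore
\begin{equation}\label{e_V}
\cV_\lambda=V(|\lambda|,2N(\lambda)).
\end{equation}

The two assertions of the next lemma are known (see \cite[2.4]{BPHR}, where $\omega$ is discrete, and \cite[5.7]{Ro}). We include their proofs, which are short.

\begin{Lemma}\label{l_fixators}
Let $\lambda\in C^v_f$.
\begin{enumerate}
\item We have $U^\pm(0)\subset\Gamma$.
\item We have $G_{\{-\lambda,\lambda\}}\subset\fT(\cO).U^+(|\lambda|).U^-(|\lambda|)$.
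\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By symmetry, it is enough to consider $u\in U^+(0)$. By (M3), $u=vnj_-j_+$ with $v\in U^-$, $n\in N$ and $j_\pm\in J\cap U^\pm$. For all sufficiently small $\epsilon\geq0$, the point $\epsilon\lambda$ is fixed by $u$, $j_-$ and $j_+$. It is then fixed by $vn$, and by $n$ according to (M2). Hence $n\in T$, and $uj_+^{-1}\in U^+\cap TU^-=\{1\}$. So $u=j_+\in\Gamma$.

(2) Let $g$ fix $\pm\lambda$. By (M1), $g=nu_+u_-$ with $n\in N$ and $u_\pm\in U^\pm$ all fixing $\lambda$. Then $u_-\in U^-(-\lambda)=U^-(|\lambda|)$ also fixes $-\lambda$. Hence so does $nu_+$, and by (M2) so do $n$ and $u_+$. Thus $n\in\fT(\cO)$ and $u_+\in U^+(|\lambda|)$.
\end{proof}

\section{The congruence subgroups $\Gamma_n$ and the subgroups $\cV_\lambda$}\label{s_congruence}

For $n\in\N^*$, we set $\Gamma_n=V(n,n)$. In this section we prove that $\Gamma_n$ is a normal subgroup of $\Gamma$, and we deduce part (1) of Theorem~\ref{t_main}.

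\subsection{Isolating a simple root}

For $p,m\in\N^*$ with $m\leq2p$, put
\[
S(p,m)=\SL_2(\cK)\cap\begin{pmatrix}1+\qp^m\cO&\qp^p\cO\\ \qp^p\cO&1+\qp^m\cO\end{pmatrix}.
\]
For $i\in I$ and $f:\Delta\to\R$, put $R_i^\pm(f)=R_i^\pm\cap U^\pm(f)$.

\begin{Lemma}\label{l_split}
Let $f=n+|y|$, with $n\in\N$ and $y\in Y$. Let $i\in I$ and $p=f(\alpha_i)$, and let $m$ be an integer with $1\leq m\leq2p$. Then
\[
V(f,m)=R_i^+(f)\,.\,\bigl(\varphi_i(S(p,m))\,T_m\bigr)\,.\,R_i^-(f).
\]
\end{Lemma}

\begin{proof}
Write an element of $U^+$ as $u=r\,x_{\alpha_i}(a)$, with $r\in R_i^+$. The decomposition (G3) is defined over $\Z$, so by \eqref{e_kernel}, $u$ lies in $U^+(n)$ if and only if both of its factors do. Conjugation by $T$ respects this factorization, and by \eqref{e_torus}, $U^+(f)$ is the intersection of the conjugates of $U^+(n)$ by $y(\qp)$ and $y(\qp)^{-1}$. So the same criterion holds for $U^+(f)$. Arguing likewise in $U^-$, we get
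\[
U^+(f)=R_i^+(f).x_{\alpha_i}(\qp^p\cO),\qquad U^-(f)=x_{-\alpha_i}(\qp^p\cO).R_i^-(f).
\]
Since $m\leq2p$, the matrix
\[
\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}d^{-1}&0\\0&d\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}=\begin{pmatrix}d^{-1}+bcd&bd\\cd&d\end{pmatrix}
\]
runs exactly over $S(p,m)$ when $b,c$ run over $\qp^p\cO$ and $d$ runs over $1+\qp^m\cO$. The group $T_m$ contains $\alpha_i^\vee(1+\qp^m\cO)$ and normalizes $x_{-\alpha_i}(\qp^p\cO)$. Hence $x_{\alpha_i}(\qp^p\cO).T_m.x_{-\alpha_i}(\qp^p\cO)=\varphi_i(S(p,m))T_m$.
\end{proof}

\subsection{Normality of $\Gamma_n$}

\begin{Proposition}\label{p_normal}
For every $n\in\N^*$, the set $\Gamma_n$ is a normal subgroup of $\Gamma$.
\end{Proposition}

\begin{proof}
We first show that $\Gamma_n$ is stable under conjugation by the generators of $\Gamma$. This is clear for $\fT(\cO)$. Let $g=x_\alpha(a)$, with $\alpha=\pm\alpha_i$ and $a\in\cO$. By Lemma~\ref{l_split},
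\[
\Gamma_n=R_i^+(n)\,.\,\bigl(\varphi_i(S(n,n))\,T_n\bigr)\,.\,R_i^-(n).
\]
The outer factors are the intersections of $G$ with the kernels of $\fR_i^\pm(\cO)\to\fR_i^\pm(\cO/\qp^n\cO)$, so $g$ normalizes them by (G3). The group $S(n,n)$ is normal in $\SL_2(\cO)$, and for $t\in T_n$ we have
\[
gtg^{-1}=x_\alpha\bigl(a(1-\alpha(t))\bigr)\,t\in\varphi_i(S(n,n))\,T_n.
\]
So the middle factor is stable as well. We conclude that $g\Gamma_n=\Gamma_ng$ for all $g\in\Gamma$.

By its definition, $\Gamma_n$ is stable under left multiplication by $U^+(n)$ and $T_n$, and under right multiplication by $U^-(n)$. These three groups lie in $\Gamma$ by Lemma~\ref{l_fixators}(1), so $u\Gamma_n=\Gamma_nu=\Gamma_n$ for $u\in U^-(n)$. Thus $\Gamma_n$ is stable under left multiplication by all three groups, and it is the group that they generate.
\end{proof}

\subsection{The subgroups $\cV_\lambda$}

\begin{Proposition}\label{p_V}
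For every regular $\lambda\in Y$, the set $\cV_\lambda$ is a subgroup of $\Gamma$.
\end{Proposition}

\begin{proof}
The inclusion $\cV_\lambda\subset\Gamma$ follows from \eqref{e_V} and Lemma~\ref{l_fixators}(1). Put $m=2N(\lambda)$.

Apply Lemma~\ref{l_split} to $f=|\lambda|$ and conjugate by $\tilde r_i$. The outer factors $R_i^\pm\cap G_{\{-\lambda,\lambda\}}$ become $R_i^\pm\cap G_{\{-r_i.\lambda,r_i.\lambda\}}$. The middle factor is unchanged, and it is the same for $\lambda$ and $r_i.\lambda$, because $|\alpha_i(r_i.\lambda)|=|\alpha_i(\lambda)|$ and $N(r_i.\lambda)=N(\lambda)$. Hence $\tilde r_i\cV_\lambda\tilde r_i^{-1}=\cV_{r_i.\lambda}$, and we may assume that $\lambda\in C^v_f$.

By Proposition~\ref{p_normal}, the sets
\[
H^+=U^+(0).\Gamma_m=U^+(0).T_m.U^-(m),\qquad H^-=\Gamma_m.U^-(0)=U^+(m).T_m.U^-(0)
\]
are groups. For $t=\lambda(\qp)$, formula \eqref{e_torus} gives
\[
tH^+t^{-1}=U^+(\lambda).T_m.U^-(m+\lambda),\qquad t^{-1}H^-t=U^+(m-\lambda).T_m.U^-(-\lambda).
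\]
We have $|\lambda|\geq\min_i\alpha_i(\lambda)\geq m/2$ on all of $\Delta$. So $|\lambda|=\lambda\geq m-\lambda$ on $\Delta_+$, and $|\lambda|=-\lambda\geq m+\lambda$ on $\Delta_-$. By (G1), the intersection of the two groups is computed factor by factor, and we obtain
\[
tH^+t^{-1}\cap t^{-1}H^-t=U^+(|\lambda|).T_m.U^-(|\lambda|)=\cV_\lambda.\qedhere
\]
\end{proof}

\section{The topology $\sT$}\label{s_topology}

We now prove part (2) of Theorem~\ref{t_main}. Let $\sF$ be the filter on $G$ generated by the sets $V(nh,n)$, $n\in\N^*$. Since $V(f,m)$ is monotone in $f$ and $m$, this filter has many bases:
\begin{equation}\label{e_basis}
\text{if $f$ is comparable to $h$ and $m\in\N^*$, then $\bigl(V(nf,nm)\bigr)_{n\in\N^*}$ is a basis of $\sF$.}
\end{equation}

\begin{Theorem}\label{t_topology}
For every regular $\lambda\in Y$, the sequence $(\cV_{n\lambda})_{n\in\N^*}$ is a basis of $\sF$. The filter $\sF$ is invariant under conjugation by $G$, and the intersection of its members is $\{1\}$. Therefore $\sT$ is a Hausdorff group topology which does not depend on $\lambda$.
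\end{Theorem}

\begin{proof}
The first assertion follows from \eqref{e_V} and \eqref{e_basis}. By (G1), an element of $\bigcap_nV(nh,n)$ is a product $u_+tu_-$ in which all the coordinates of $u_\pm$ vanish and $t\in\bigcap_nT_n=\{1\}$. So it equals $1$.

The elements of $G$ which preserve $\sF$ by conjugation form a subgroup. It is enough to show that this subgroup contains $T$ and the $x_{\pm\alpha_i}(\cO)$.

Let $t\in T$, and choose $C\in\N$ with $|\nu(t)|\leq Ch$. By \eqref{e_torus}, conjugation by $t$ or $t^{-1}$ sends $V((n+C)h,n+C)$ into $V(nh,n)$. So $t$ preserves $\sF$.

Let $i\in I$ and $\lambda\in Y\cap C^v_f$, and put $\mu=\lambda+r_i.\lambda$, so that $\alpha_i(\mu)=0$. If $\beta\in\Delta_+\setminus\{\alpha_i\}$, then $r_i.\beta$ is positive and
\[
\beta(\mu)=\beta(\lambda)+(r_i.\beta)(\lambda)\geq h(\beta).
\]
As $h(\alpha_i)=1$, we get $1+|\mu|\geq h$ on $\Delta$, and so $1+|\mu|$ is comparable to $h$. Put $t_n=\mu(\qp^n)$. By \eqref{e_torus} and (G1),
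\[
V(n+n|\mu|,n)=t_n\Gamma_nt_n^{-1}\cap t_n^{-1}\Gamma_nt_n,
\]
and these sets form a basis of $\sF$ by \eqref{e_basis}. The elements of $x_{\pm\alpha_i}(\cO)$ normalize $\Gamma_n$ by Proposition~\ref{p_normal}, and they commute with $t_n$ because $\alpha_i(t_n)=1$. Hence they normalize every member of this basis, and they preserve $\sF$.

Thus $\sF$ is invariant under conjugation and, by Proposition~\ref{p_V}, has a basis made of subgroups. Such a filter is the filter of neighbourhoods of $1$ for a group topology. This topology is $\sT$, and it is Hausdorff because the members of $\sF$ intersect in $\{1\}$.
\end{proof}

\begin{Remark}
The proof shows that $\sT$ is the coarsest group topology on $G$ in which all the $\Gamma_n$ are open. We have not needed to compare $\Gamma_n$ with the kernel of $\fG^{\min}(\cO)\to\fG^{\min}(\cO/\qp^n\cO)$.
\end{Remark}

\section{Properties of $\sT$}\label{s_properties}

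In \ref{ss_comparison} we compare $\sT$ with $\sT_\Fix$, and in \ref{ss_compact} we consider compact subsets. This completes the proof of Theorem~\ref{t_main}.

\subsection{Comparison with $\sT_\Fix$}\label{ss_comparison}

An element $t\in T$ is central in $G$ if and only if $\alpha_i(t)=1$ for all $i\in I$. Hence $\cZ_\cO=\Hom(M,\cO^\times)$, where $M=X/\sum_i\Z\alpha_i$.

We use the Henselian property in the following form \cite[Theorem 4.1.3]{EP}. If $P\in\cO[Z]$ and $a\in\cO$ satisfy $\omega(P(a))>2\omega(P'(a))$, then $P$ has a root $\zeta\in\cO$ with $\omega(a-\zeta)>\omega(P'(a))$.

\begin{Lemma}\label{l_hensel}
Suppose that $\cK$ is Henselian and that $\cZ_\cO=\{1\}$. Let $(t_k)$ be a net in $\fT(\cO)$ such that $\alpha_i(t_k)\to1$ for all $i\in I$. Then $t_k\to1$ for $\sT$.
\end{Lemma}

\begin{proof}
Since $\Hom(M,\cO^\times)$ is trivial and $\cO^\times$ is not, the finitely generated group $M$ is finite. Let $d$ be its exponent. Then $\Z/d\Z$ is a quotient of $M$, so $1$ is the only $d$-th root of unity in $\cO$.

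Let $\chi\in X$ and $a_k=\chi(t_k)$. As $d\chi\in\sum_i\Z\alpha_i$, we have $a_k^d\to1$. If $\cK$ has characteristic $p$ and $p$ divides $d$, the identity $a_k^d-1=(a_k^{d/p}-1)^p$ allows us to replace $d$ by $d/p$. So we may assume that $d\neq0$ in $\cK$.

Eventually $\omega(a_k^d-1)>2\omega(d)$. The Henselian property, applied to $P=Z^d-1$, then gives $\omega(a_k-1)>\omega(d)$, because $\zeta$ must be $1$. The sum $1+a_k+\dots+a_k^{d-1}$ is congruent to $d$ modulo $a_k-1$, so its valuation is $\omega(d)$. Hence $\omega(a_k-1)=\omega(a_k^d-1)-\omega(d)\to+\infty$. Letting $\chi$ run over a basis of $X$, we see that for each $n$, eventually $t_k\in T_n\subset V(nh,n)$.
\end{proof}

\begin{Proposition}\label{p_comparison}
The topology $\sT$ is finer than $\sT_\Fix$. If they coincide, then $\cZ_\cO=\{1\}$. The converse holds when $\cK$ is Henselian.
\end{Proposition}

\begin{proof}
Let $y\in\A$. For $n$ large we have $|y|\leq nh$, and then $V(nh,n)\subset G_y$ by (M1). So $G_y$ is open for $\sT$, and by Theorem~\ref{t_topology} so are its conjugates. As $\I=G.\A$, the fixator of every finite subset of $\I$ is open for $\sT$. Hence $\sT$ is finer than $\sT_\Fix$.

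The group $\cZ_\cO$ is central and fixes $\A$, so it fixes $\I$. It therefore lies in every $\sT_\Fix$-neighbourhood of $1$. If $\sT_\Fix=\sT$, it is trivial, because $\sT$ is Hausdorff.

Suppose finally that $\cK$ is Henselian and $\cZ_\cO=\{1\}$. Both topologies are group topologies, so it suffices to show that a net $(g_k)$ which tends to $1$ for $\sT_\Fix$ also tends to $1$ for $\sT$. Let $\lambda\in Y\cap C^v_f$. By Lemma~\ref{l_fixators}(2), we can eventually write $g_k=t_kv_k$ with $t_k\in\fT(\cO)$ and $v_k\in U^+U^-$, and this expression is unique by (G1). The same lemma shows that $v_k\in\cV_{n\lambda}$ as soon as $g_k$ fixes $\pm n\lambda$. Thus $v_k\to1$ for $\sT$, hence for $\sT_\Fix$, and it follows that $t_k\to1$ for $\sT_\Fix$.

Let $i\in I$ and $n\in\N$. Eventually $t_k$ fixes $x_{\alpha_i}(\qp^{-n}).0$, and then
\[
x_{\alpha_i}(-\qp^{-n})\,t_k\,x_{\alpha_i}(\qp^{-n})\,t_k^{-1}=x_{\alpha_i}\bigl((\alpha_i(t_k)-1)\qp^{-n}\bigr)
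\]
fixes $0$. By (M1), this means that $\omega(\alpha_i(t_k)-1)\geq n$. So $\alpha_i(t_k)\to1$ for all $i$. By Lemma~\ref{l_hensel}, $t_k\to1$ for $\sT$, and hence $g_k=t_kv_k\to1$ for $\sT$.
\end{proof}

\subsection{Compact subsets}\label{ss_compact}

\begin{Proposition}\label{p_compact}
If $W^v$ is infinite, no compact subset of $(G,\sT)$ has an interior point.
\end{Proposition}

\begin{proof}
Otherwise some compact set contains a coset of $\cV_\lambda$, for some $\lambda\in Y\cap C^v_f$. Open subgroups are closed, so $\cV_\lambda$ is compact, and its open subgroup $\cV_{2\lambda}$ has finite index.

For each positive real root $\beta$, let $g_\beta=x_\beta(\qp^{\beta(\lambda)})\in\cV_\lambda$. If $\beta$ precedes $\gamma$ in the order of (G2), then
\[
g_\beta^{-1}g_\gamma=x_\beta(-\qp^{\beta(\lambda)})\,x_\gamma(\qp^{\gamma(\lambda)})
\]
is an ordered product, and its $\beta$-coordinate has valuation $\beta(\lambda)<2\beta(\lambda)$. By (G1), it does not belong to $\cV_{2\lambda}$. So the $g_\beta$ lie in pairwise distinct cosets of $\cV_{2\lambda}$. As $\Phi$ is infinite, this is a contradiction.
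\end{proof}

\end{document}
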